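\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gs}{\mathcal{G}^\star}
\newcommand{\Hs}{\mathcal{H}^\star}
\newcommand{\GQ}{\mathcal{G}_Q}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\MVC}{\mathrm{MVC}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\one}{\mathbf{1}}

\title{Stochastic Minimum Vertex Cover:\\ the Query Cost of a $(1+\eps)$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic vertex cover, each edge of a known $n$-vertex graph is present independently with probability at least $p$. An algorithm tests a set of edges chosen in advance and must then cover all present edges.

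We give a $(1+\eps)$-approximation with $O\big(n\log\frac1\eps\cdot(\frac1{\eps^2}+\frac1{\eps p})\big)$ queries. The best previous bound was $O(n/(\eps^5p))$, by van den Brand et al.\ (2026), which followed the $(3/2+\eps)$-approximation of Derakhshan, Durvasula and Haghtalab (2023).

We also show that every non-adaptive algorithm needs $\Omega\big(n(\frac{\log(1/\eps)}{\eps^2}+\frac1{\eps p})\big)$ queries, even if all edges have the same probability $p\le 1/2$. Hence the query complexity is $\Theta(n\log(1/\eps)/\eps^2)$ for $\eps\le p\le 1/2$, and it is determined within a factor $O(\log(1/\eps))$ for all smaller $p$.
\end{abstract}

\section{Introduction}

An instance of \emph{stochastic vertex cover} consists of a graph $G=(V,E)$ on $n$ vertices and a probability $p_e\in(0,1]$ for each edge. Keeping each edge $e$ independently with probability $p_e$ produces a hidden subgraph $\Gs$. A \emph{non-adaptive} algorithm selects a set of edges to query, learns which of them belong to $\Gs$, and returns a set that must be a vertex cover of $\Gs$ with probability $1$. It is a \emph{$\rho$-approximation} if the expected size of this set is at most $\rho$ times the expected size of a minimum vertex cover of $\Gs$. Running time is unrestricted. We write $p=\min_e p_e$.

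Behnezhad, Blum and Derakhshan~\cite{BBD22} introduced the problem, gave a $(2+\eps)$-approximation, and showed that any constant ratio requires $\Omega(n/p)$ queries. Derakhshan, Durvasula and Haghtalab~\cite{DDH23} obtained the ratio $3/2+\eps$ with $O(n/(\eps p))$ queries. Derakhshan, Saneian and Xun~\cite{DSX25} reached $1+\eps$ with a number of queries superlinear in $n$. Most recently, van den Brand et al.~\cite{BGP26} reached $1+\eps$ with $O(n/(\eps^5p))$ queries. This settles the problem for fixed $\eps$, but leaves the cost of accuracy open.

\begin{question}
How many queries does a $(1+\eps)$-approximation require? In particular, are the $O(n/(\eps p))$ queries of \cite{DDH23} enough?
\end{question}

Our first result, proved in Section~\ref{sec:analysis}, lowers the exponent of $1/\eps$ from $5$ to $2$. Moreover, the quadratic term carries no factor $1/p$.

\begin{theorem}[Upper bound]\label{thm:upper}
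For every $\eps\in(0,1/2]$, Algorithm~1 is a deterministic non-adaptive $(1+\eps)$-approximation that makes
\[
O\left(\frac{n\log(1/\eps)}{\eps^2}+\frac{n\log(1/\eps)}{\eps p}\right)
\]
queries. Every vertex is incident to $O(\log(1/\eps)/(\eps^2p))$ of them.
\end{theorem}

Our second result, proved in Section~\ref{sec:lower}, shows that the first term is necessary, including its logarithm, and that the second is necessary up to its logarithm.

\begin{theorem}[Lower bound]\label{thm:lower}
There are absolute constants $\eps_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, $0<p\le1/2$, and $n\ge C\big(\frac{\log(1/\eps)}{\eps^2}+\frac1{\eps p}\big)$. There is an $n$-vertex instance, with $p_e=p$ for all $e$, on which every non-adaptive $(1+\eps)$-approximation, possibly randomized, makes
\[
\Omega\left(\frac{n\log(1/\eps)}{\eps^2}+\frac{n}{\eps p}\right)
\]
queries in expectation.
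\end{theorem}

For $\eps\le p\le1/2$ the two theorems match, and the answer to Question~1 is $\Theta(n\log(1/\eps)/\eps^2)$, with constants independent of $p$. In particular, $O(n/(\eps p))$ queries are not enough. For constant $p\le 1/2$ the per-vertex bound is optimal as well. For $p<\eps$ our bounds on the total number of queries differ by a factor $O(\min\{\eps/p,\log(1/\eps)\})$. We have not been able to close this gap.

\paragraph{Induced Matchings and Independence.}
Induced matchings are the standard source of lower bounds when edges may be correlated. Assadi, Khanna and Li~\cite{AKL16} used them for stochastic matching, and \cite{DDH23} adapted that construction to show that $3/2$ is optimal for vertex cover under mild correlation. There, correlated edges single out one induced matching, which the algorithm is unlikely to have queried. We borrow this idea, but let the fluctuations of independent edges single out the matching. The dense graphs of Alon, Moitra and Sudakov~\cite{AMS12} supply the matchings. For stochastic matching with independent edges, Behnezhad~\cite{Beh26} recently obtained per-vertex bounds of $O(\eps^{-2}p^{-1}+\eps^{-3})$ and $\Omega(\eps^{-1}p^{-1})$.

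\paragraph{Overview of the Algorithm.}
We use the commit-then-query framework of \cite{DDH23}: put a set $P$ in the cover, query the edges that $P$ misses, and cover the realized ones optimally. Like \cite{BGP26}, we choose $P$ by optimization and rely on concentration of the vertex cover number. Their algorithm minimizes the expected cost subject to a query budget. Ours maximizes an exponential moment, gives a small discount to committed vertices, and imposes no budget. We then show that any maximizer leaves a sparse graph. It follows that their algorithm also works with our smaller total budget.

\section{Notation}

For $A\subseteq V$, let $\tau(A)$ be the size of a minimum vertex cover of $\Gs[A]$, and let $e(A)$ be the number of edges of $G[A]$. Thus $\tau(A)$ is random and $e(A)$ is not. Put $\opt=\E\,\tau(V)$. The map $\MVC$ returns a minimum vertex cover of a graph by a fixed rule, and $\alpha$ denotes the independence number. Logarithms are natural, and $\Ent$ is Shannon entropy. \emph{Vertex exposure} means ordering the vertices and grouping the edges by their later endpoint; the realizations of these groups are independent.

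\section{Warm Up -- Discounting the Committed Vertices}

Committing to $P$ has expected cost $|P|+\E\,\tau(V\setminus P)$. Fix a small $\delta>0$, and suppose $P$ minimizes the discounted cost
\[
(1-\delta)|P|+\E\,\tau(V\setminus P).
\]
Comparing with the empty set shows that the true cost is at most $\opt/(1-\delta)$. Let $I$ be a maximum independent set of $\Gs[V\setminus P]$. Comparing with $P\cup\{v\}$ shows that $\Pr[v\in I]\ge\delta$ for every $v\notin P$.

A union bound gives $\E\,e(I)=O(n/p)$, as observed in \cite{DDH23}. If the events $v\in I$ were pairwise independent, we could conclude that $e(V\setminus P)=O(n/(\delta^2p))$. But they need not be. In $K_{n/2,n/2}$ with $p=1/2$ and random tie-breaking, each vertex lies in $I$ with probability about $1/2$, while adjacent vertices almost never do so together.

We therefore need $I$ to meet each large neighborhood with high probability, and not only on average. Replacing the expectation by an exponential moment achieves this.

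\section{The $(1+\eps)$-Approximation Algorithm}

Set $\delta=\eps/4$ and $L=2+\log(1/\delta)$. For $P\subseteq V$ define
\[
\Phi(P)=\E\exp\Big(-\delta\big((1-\delta)|P|+\tau(V\setminus P)\big)\Big).
\]
This quantity depends only on $G$ and the edge probabilities, so it can be computed without queries.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1.}
\begin{enumerate}
\item Choose $P\subseteq V$ maximizing $\Phi(P)$. Let $A=V\setminus P$ and $H=G[A]$.
\item Query every edge of $H$, obtaining $\Hs=\Gs[A]$.
\item Return $P\cup\MVC(\Hs)$.
\end{enumerate}
\end{minipage}}
\end{center}

The output is always a vertex cover, since a realized edge either meets $P$ or lies in $\Hs$. For the analysis, let $I=A\setminus\MVC(\Hs)$, and define a tilted probability measure $\nu$ on realizations by
\[
\E_\nu[f]=\frac{\E[f\,e^{-\delta\tau(A)}]}{\E[e^{-\delta\tau(A)}]}.
\]
Write $x_v=\nu(v\in I)$. Under $\nu$, the set $I$ meets every large fixed set with high probability.

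\begin{claim}\label{cl:hit}
For every $B\subseteq A$ we have $\E_\nu e^{-\delta|I\cap B|}\le e^{-\delta^2|B|}$. Consequently, $x_v\ge\delta$ for all $v\in A$, and
\[
\nu\big(|I\cap B|\le\delta|B|/2\big)\le e^{-\delta^2|B|/2}.
\]
\end{claim}

\begin{proof}
The set $\MVC(\Hs)\setminus B$ covers $\Gs[A\setminus B]$, so $\tau(A\setminus B)\le\tau(A)-|B|+|I\cap B|$. Therefore
\[
\Phi(P)\ge\Phi(P\cup B)\ge\Phi(P)\,\E_\nu\exp\big(\delta^2|B|-\delta|I\cap B|\big).
\]
This is the first assertion. Jensen's inequality with $B=\{v\}$ gives the second, and Markov's inequality gives the third.
\end{proof}

\section{The Analysis}\label{sec:analysis}

We first bound the number of queries, and then the approximation ratio. The next claim is an entropy form of the union bound mentioned in the warm up.

\begin{claim}\label{cl:entropy}
Let $S\subseteq A$ and $J=I\cap S$. Then $\E_\nu\,e(J)\le (L/p)\,\E_\nu|J|$.
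\end{claim}

\begin{proof}
Fix $T\subseteq S$. Let $\tau'$ be the vertex cover number of $\Hs$ after deleting the edges inside $T$. It is independent of those edges, it is at least $\tau(A)-|T|$, and it equals $\tau(A)$ when $T$ is independent in $\Hs$. Hence
\[
\nu(J=T)\le\nu(T\text{ is independent})
=\Pr[T\text{ is independent}]\,\frac{\E e^{-\delta\tau'}}{\E e^{-\delta\tau(A)}}
\le e^{-p\,e(T)+\delta|T|}.
\]
So, under $\nu$, we have $\Ent(J)\ge p\,\E_\nu e(J)-\delta\,\E_\nu|J|$.

A bit with mean $x$ has entropy at most $x(1+\log(1/x))$. Subadditivity and $x_v\ge\delta$ therefore give $\Ent(J)\le(1+\log(1/\delta))\,\E_\nu|J|$. Combining the two estimates proves the claim.
\end{proof}

\begin{lemma}\label{lem:total}
The graph $H$ has at most $n\cdot\max\{2L/\delta^2,\;8L/(\delta p)\}$ edges.
\end{lemma}

\begin{proof}
Let $S\subseteq A$ be nonempty, and suppose that $G[S]$ has minimum degree $\Delta\ge2L/\delta^2$. We show that $\Delta\le8L/(\delta p)$. The lemma then follows by repeatedly deleting a vertex of minimum degree.

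For $v\in S$, let $B_v$ be its neighborhood in $G[S]$. Claim~\ref{cl:hit} gives
\[
\nu\big(|I\cap B_v|\le\delta\Delta/2\big)\le e^{-L}\le\delta/2\le x_v/2 .
\]
So with $\nu$-probability at least $x_v/2$, both $v\in I$ and $|I\cap B_v|>\delta\Delta/2$. With $J=I\cap S$, we get
\[
2\,\E_\nu e(J)=\sum_{v\in S}\E_\nu\big[\one_{v\in I}\,|I\cap B_v|\big]\ge\frac{\delta\Delta}{4}\,\E_\nu|J|.
\]
Since $\E_\nu|J|>0$, Claim~\ref{cl:entropy} yields $\Delta\le8L/(\delta p)$.
\end{proof}

For the per-vertex bound we use the fact that a vertex of $I$ forces its realized neighbors into the cover. This step also underlies the container method of Kleitman and Winston~\cite{KW82} and the analysis in \cite{BGP26}.

\begin{lemma}\label{lem:degree}
The maximum degree of $H$ is at most $2L/(\delta^2p)$.
\end{lemma}

\begin{proof}
Let $N$ be the neighborhood of $v\in A$ in $\Hs$. If $v\in I$, then $\tau(A)\ge|N|+\tau(A\setminus(N\cup\{v\}))$. The edges not incident to $v$ are independent of $N$. Conditioning on $N$ and using the maximality of $\Phi(P)$ gives
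\[
x_v\,\Phi(P)\le\E\Big[e^{-\delta|N|+\delta(1-\delta)(|N|+1)}\,\Phi(P\cup N\cup\{v\})\Big]
\le e^{\delta}\,\Phi(P)\,\E e^{-\delta^2|N|}.
\]
Since $1-e^{-\delta^2}\ge\delta^2/2$, the last expectation is at most $\exp(-p\delta^2\deg_H(v)/2)$. Now use $x_v\ge\delta$.
\end{proof}

To pass from $\Phi$ back to the expected cost, we need a lower-tail estimate.

\begin{lemma}\label{lem:tail}
Let $Z$ be the vertex cover number of a random graph with independent edges. For $\lambda\in(0,1]$,
\[
\E e^{-\lambda Z}\le\exp\big(-\lambda(1-2\lambda)\,\E Z\big).
\]
\end{lemma}

Concentration of this strength, up to constants, is due to \cite{BGP26}. Section~\ref{sec:tail} gives a short proof of the form we use.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemmas~\ref{lem:total} and~\ref{lem:degree} give the query bounds. Jensen's inequality, the choice of $P$, and Lemma~\ref{lem:tail} give
\[
e^{-\delta\,\opt}\le\Phi(\emptyset)\le\Phi(P)\le\exp\Big(-\delta(1-2\delta)\big(|P|+\E\,\tau(A)\big)\Big).
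\]
So the expected output size $|P|+\E\,\tau(A)$ is at most $\opt/(1-\eps/2)\le(1+\eps)\opt$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tail}}\label{sec:tail}

The combinatorial input is a result of Hajnal~\cite{Haj65}, which Alon~\cite{Alo21} applied to random induced subgraphs.

\begin{claim}[Hajnal]\label{cl:hajnal}
In a graph with vertex cover number $z$, at most $2z$ vertices belong to some minimum vertex cover.
\end{claim}

\begin{proof}
We show by induction that the union $U$ and intersection $X$ of any nonempty family of minimum covers satisfy $|U|+|X|\le2z$. This is clear for one cover. Add a minimum cover $M$ to the family. An edge missed by $X$ has both ends in $U$, so $M'=X\cup(U\cap M)$ is a cover. Thus
\[
|U\cup M|+|X\cap M|=|U|+|X|+|M|-|M'|\le 2z.\qedhere
\]
\end{proof}

We use the modified logarithmic Sobolev inequality \cite[Theorem 6.6]{BLM13}. It states that if $Z$ is a function of independent variables, and $Z_v$ is any function of all of them except the $v$-th, then for real $\lambda$,
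\[
-\lambda\,\E[Ze^{-\lambda Z}]-\E[e^{-\lambda Z}]\log\E[e^{-\lambda Z}]
\le\sum_v\E\big[e^{-\lambda Z}\phi(\lambda(Z-Z_v))\big],
\qquad \phi(x)=e^x-x-1.
\]
Apply it with vertex exposure, letting $Z_v$ be the vertex cover number after deleting $v$. Then $Z-Z_v$ is $1$ if $v$ lies in some minimum cover and $0$ otherwise. By Claim~\ref{cl:hajnal}, the right side is at most $2\phi(\lambda)\,\E[Ze^{-\lambda Z}]$.

Let $\psi(\lambda)=-\log\E e^{-\lambda Z}$. This function is concave, so $0\le\psi'(\lambda)\le\psi'(0)=\E Z$ for $\lambda\ge0$. Also $\phi(\lambda)\le\lambda^2$ on $[0,1]$. Dividing by $\E e^{-\lambda Z}$ gives $\psi-\lambda\psi'\le2\lambda^2\,\E Z$, that is, $(\psi/\lambda)'\ge-2\,\E Z$. Since $\psi(\lambda)/\lambda\to\E Z$ as $\lambda\to0$, integrating proves the lemma.\qed

\section{Working with a Vertex Cover Oracle}

The algorithm of \cite{DDH23} needs only polynomially many calls to a minimum vertex cover oracle. Our approximation ratio and total query bound can also be achieved in this way, given an exact oracle. Assume $E\ne\emptyset$, so that $\opt\ge p$.

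Draw $t$ simulated realizations. Among the sets $P$ for which $e(V\setminus P)$ obeys the bound of Lemma~\ref{lem:total}, minimize the sample average of $|P|+\tau(V\setminus P)$. Then run steps 2 and 3 of Algorithm~1. The minimization is an NP optimization problem, with $P$ and one cover per sample as the witness. Since vertex cover is NP-complete, it is solvable in polynomial time with the oracle.

By Hoeffding's inequality, all $2^n$ sample averages are within $\eps p$ of their means, except with probability $2^{n+1}\exp(-2t\eps^2p^2/n^2)$. This is at most $\eps p/n$ for some $t=\mathrm{poly}(n,1/\eps,1/p)$. The set chosen by Algorithm~1 is feasible, so the expected output size is at most $(1+\eps)\opt+3\eps p\le(1+4\eps)\opt$. Rescaling $\eps$ gives the stated ratio.

\section{Tightness Under Full Independence}\label{sec:lower}

In this section every edge has probability $p\le1/2$. For $Q\subseteq E$, let $\GQ$ be $\Gs$ together with all edges of $E\setminus Q$. An algorithm that queries $Q$ must cover $\GQ$, because every unqueried edge might be realized. Its expected cost therefore exceeds $\opt$ by at least
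\[
\loss(Q)=\E\big[\alpha(\Gs)-\alpha(\GQ)\big].
\]
The quantity inside this expectation is never negative. It suffices to construct one small hard graph.

\begin{observation}\label{obs:copies}
Suppose a graph on at most $N$ vertices has $\loss(Q)>2\eps N$ whenever $|Q|\le\mu$. Then for every $n\ge N$, there is an $n$-vertex instance on which a non-adaptive $(1+\eps)$-approximation needs $\Omega(n\mu/N)$ queries in expectation.
\end{observation}

\begin{proof}
Take $m=\lfloor n/N\rfloor$ disjoint copies and add isolated vertices, so that $\opt\le mN$. Suppose the expected number of queries is at most $m\mu/2$. Then in expectation at least $m/2$ copies receive at most $\mu$ queries. The query set is independent of $\Gs$ and the loss adds over copies, so the expected loss exceeds $\eps mN\ge\eps\,\opt$.
\end{proof}

The two terms of Theorem~\ref{thm:lower} come from two different graphs.

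\begin{lemma}\label{lem:clique}
There are absolute constants $p_0,d_0>0$ such that the following holds for $p\le p_0$ and $Np\ge d_0$. In the complete graph $K_N$, every $Q$ with $|Q|\le e^{-8}N^2/2$ has $\loss(Q)\ge0.8/p$.
\end{lemma}

\begin{lemma}\label{lem:block}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large integers $t$, with $k=2^{2000t}$ and $k^{-0.6}\le p\le1/2$. There is a graph on at most $29k$ vertices in which every $Q$ with $|Q|\le ck^2$ has $\loss(Q)\ge c\sqrt{k\log k}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $p\le\eps/\log(1/\eps)$, the term $n/(\eps p)$ dominates. Apply Lemma~\ref{lem:clique} and Observation~\ref{obs:copies} with $N=\lfloor1/(4\eps p)\rfloor$.

Otherwise the other term dominates. Take the largest $k=2^{2000t}$ with $c\sqrt{k\log k}>58\eps k$. Then $k=\Theta(\log(1/\eps)/\eps^2)$. For small $\eps$, this $k$ is large and $k^{-0.6}\le\eps/\log(1/\eps)<p$. Lemma~\ref{lem:block} and Observation~\ref{obs:copies} give the bound $\Omega(nk)$.
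\end{proof}

\subsection{Proof of Lemma~\ref{lem:clique}}

Let $d=Np$ and $j_0=\frac2p(\log d-\log\log d)$. Frieze~\cite{Fri90} proved that for each $\eta>0$ there is $d_\eta$ such that, if $d_\eta\le d=o(N)$, then with probability tending to $1$,
\[
\Big|\alpha(G(N,p))-\tfrac2p(\log d-\log\log d-\log2+1)\Big|\le\eta/p.
\]
Taking $\eta=1/2$, we get $\Pr[\alpha(\Gs)\ge j_0]\ge0.9$ for suitable $p_0,d_0$.

Choose an even integer $j\in[j_0-2/p,\,j_0-1/p]$. For large $d_0$ we have $j\ge(\log d)/p$. An independent set of $\GQ$ is a clique of $Q$ with no realized edge. Splitting an ordered clique into consecutive pairs shows that $Q$ has at most $(2|Q|)^{j/2}/j!$ cliques of size $j$. So the expected number of independent $j$-sets in $\GQ$ is at most
\[
\Big(e^{-4}\cdot\frac{eN}{j}\cdot e^{-p(j-1)/2}\Big)^j
\le\Big(e^{-4}\cdot\frac{ed}{\log d}\cdot\frac{e^2\log d}{d}\Big)^j=e^{-j}\le0.1 .
\]
Hence $\alpha(\Gs)-\alpha(\GQ)\ge1/p$ with probability at least $0.8$.\qed

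\subsection{Proof of Lemma~\ref{lem:block}}

In the graph we construct, a maximum independent set must choose a string of $b=\Theta(\log k)$ bits. The realization favors one value of each bit by about $\sqrt{k/b}$. Each string also comes with an induced matching, and the string is useless to the algorithm unless most of this matching was queried. With $ck^2$ queries, only a $k^{-\Omega(1)}$ fraction of the strings are usable. The algorithm must then get a constant fraction of the bits wrong, which costs $\Omega(\sqrt{kb})$.

Set $q=2^{8t}$ and $D=4t$, so that $q=4^D$ and $k=q^{250}$. Asymptotic notation refers to $t\to\infty$ and is uniform in $p$.

\paragraph{The induced matchings.}
The first claim is a bipartite variant of the geometric construction of \cite{AMS12}. We include the proof to obtain exact parameters.

\begin{claim}\label{cl:ams}
There is a bipartite graph $\Gamma_0$ on two copies of a set $\Lambda$ of size $q^8$ that has at least $q^{16}/2$ edges, partitioned into induced matchings of exactly $q^7$ edges each.
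\end{claim}

\begin{proof}
Let $\Lambda=\{1,\dots,2^{64}\}^t$, and let $\mu$ be the mean of $\|u-v\|^2$ over all $u,v\in\Lambda$. Join $u$ on the left to $v$ on the right if $\big|\|u-v\|^2-\mu\big|\le t/2$. The variance of $\|u-v\|^2$ is $O(t)$, so there are $(1-o(1))q^{16}$ edges.

Group the edges by $u+v$. There are at most $2^tq^8$ groups, and each is a matching. Suppose $(u,v)$ and $(u',v')$ lie in one group and $(u,v')$ is an edge. By the parallelogram law,
\[
\|u-u'\|^2=\tfrac12\big(\|u-v\|^2+\|u'-v'\|^2\big)-\|u-v'\|^2\le t.
\]
At most $2^t\binom{2t}{t}\le8^t$ integer vectors have squared norm at most $t$. So greedy coloring splits each group into at most $8^t$ induced matchings, giving at most $q^{8.5}$ in total. Cut these into matchings of size $q^7$, and delete the at most $q^{15.5}$ leftover edges.
\end{proof}

Querying a constant fraction of $\Gamma_0$ can capture a constant fraction of these matchings. To make the captured fraction polynomially small, we combine $D$ of them at a time.

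Let $\Gamma$ be the bipartite graph on two copies of $X=\mathbb F_2^{2D}\times[q]\times\Lambda$ in which $(x,r,u)$ and $(y,r',v)$ are adjacent when $\langle x,y\rangle=1$ and $uv\in E(\Gamma_0)$. We call $x$ the \emph{vector} and $r$ the \emph{color} of $(x,r,u)$. Note that $|X|=q^{10}$ and $|E(\Gamma)|\ge q^{20}/8$.

Fixing $x,y$ with $\langle x,y\rangle=1$, two colors $r,r'$, and a matching from Claim~\ref{cl:ams} specifies $q^7$ edges of $\Gamma$, which we call a \emph{piece}. The pieces partition $E(\Gamma)$. A \emph{key} is a union of $D$ pieces whose vectors $(x_i,y_i)$ satisfy $\langle x_i,y_j\rangle=\one_{i=j}$. A key is an induced matching of $\Gamma$ with $Dq^7$ edges. On each side of a key, vertices with the same vector have the same color.

For $f:E(\Gamma)\to[0,1]$, let $\bar f$ be its average, and let $f(K)$ be its average on $K$.

\begin{claim}\label{cl:sampler}
There are an absolute constant $\gamma>0$ and a list $K_1,\dots,K_T$ of $T=q^{22}$ keys such that, for every $f:E(\Gamma)\to[0,1]$, at most $q^{-\gamma}T$ indices $z$ have $f(K_z)>\bar f+1/100$.
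\end{claim}

\begin{proof}
Generate a random key $K$ as follows. Draw $y_1,\dots,y_D$ independently and uniformly. If they are linearly dependent, which has probability at most $2^{-D}$, output a fixed key. Otherwise, independently for each $i$, choose $x_i$ uniformly among the $2^D$ solutions of $\langle x_i,y_j\rangle=\one_{i=j}$, $j\in[D]$, and choose a uniform piece with vectors $(x_i,y_i)$.

Fix $f$ and put $\eta=1/1000$. Let $g(x,y)$ be the average of $f$ on the edges with vectors $(x,y)$, or $0$ if $\langle x,y\rangle=0$. Define
\[
\bar g(y)=\frac2q\sum_xg(x,y),\qquad
Z_i=2^{-D}\sum_xg(x,y_i)\,\one\big[\langle x,y_j\rangle=0\text{ for all }j\ne i\big].
\]
We make three estimates.
\begin{itemize}
\item The values $\bar g(y_i)$ are independent, lie in $[0,1]$, and have mean $(1-1/q)\bar f$. By Hoeffding's inequality, their average is at most $\bar f+\eta$, except with probability $e^{-2\eta^2D}$.
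\item Given $y_i$, the indicators in $Z_i$ with $x\ne0$ are pairwise independent and have mean $2^{1-D}$. So $Z_i$ has conditional mean $\bar g(y_i)$ and conditional variance at most $2^{-2D}\cdot\frac q2\cdot2^{1-D}=2^{-D}$. Hence $Z_i\le\bar g(y_i)+\eta$ for all $i$, except with probability $D2^{-D}/\eta^2$.
\item Given linearly independent $y_1,\dots,y_D$, the averages of $f$ on the $D$ pieces are independent and have means $Z_i$. So $f(K)\le\frac1D\sum_iZ_i+\eta$, except with probability $e^{-2\eta^2D}$.
\end{itemize}
Together these give $\Pr[f(K)>\bar f+3\eta]\le q^{-\Omega(1)}$.

Now draw $T$ independent keys. For fixed $f$, the fraction with $f(K)>\bar f+3\eta$ exceeds its mean by $q^{-1/2}$ with probability at most $e^{-2q^{21}}$. There are at most $1001^{q^{20}}$ functions whose values are multiples of $\eta$, so some list works for all of them. A general $f$ is handled by rounding it up, which costs a further $\eta$.
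\end{proof}

Let $\ell=25$, and let $W$ consist of a left and a right copy of $X^\ell$, each of size $k$. A left and a right tuple form a \emph{key edge} if they are adjacent in $\Gamma$ in every coordinate. There are $|E(\Gamma)|^\ell\ge8^{-\ell}k^2$ key edges. An \emph{option} is a tuple $\omega\in[T]^\ell$. The product
\[
M_\omega=K_{\omega_1}\times\dots\times K_{\omega_\ell}
\]
is an induced matching in the graph of key edges. Its size is $R=(Dq^7)^\ell\in[k^{0.7},k^{0.71}]$. Given $Q$, call $\omega$ \emph{usable} if $|M_\omega\cap Q|>R/2$.

\begin{claim}\label{cl:usable}
If $Q$ contains at most a quarter of the key edges, then at most an $\ell q^{-\gamma}$ fraction of the options are usable.
\end{claim}

\begin{proof}
Choose $\omega$ uniformly. Let $d_h$ be the density of $Q$ in $K_{\omega_1}\times\dots\times K_{\omega_h}\times E(\Gamma)^{\ell-h}$, so that $d_0\le1/4$. Given $\omega_1,\dots,\omega_{h-1}$, let $f(e)$ be the density of $Q$ in the same product with its $h$-th factor replaced by $\{e\}$. Then $\bar f=d_{h-1}$ and $f(K_{\omega_h})=d_h$. By Claim~\ref{cl:sampler}, $d_h\le d_{h-1}+1/100$ except with probability $q^{-\gamma}$. If this holds for all $h$, then $d_\ell\le1/2$.
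\end{proof}

\paragraph{The graph.}
Since $T$ is a power of two, we may write each $\omega_h$ in binary. An option then becomes a string $\omega(1),\dots,\omega(b)$ of $b=\ell\log_2T=\Theta(\log k)$ bits. To \emph{join} two disjoint sets means to add all edges between them. The graph $G$ has three kinds of vertices. As in the reduction of Feige et al.~\cite{FGLSS96}, inconsistent choices are made adjacent.

\begin{itemize}
\item \textbf{The set $W$.} Include all key edges. Also connect two tuples on the same side if they have the same $\ell$-tuple of vectors but different $\ell$-tuples of colors. These additional edges partition $W$ into $2k^{0.1}$ complete multipartite graphs with parts of size $k^{0.8}$. None of them lies inside $V(M_\omega)$, for any $\omega$.

\item \textbf{Coins.} For each $j\in[b]$, add two sets $U_{j,0}$ and $U_{j,1}$ and join them. Each set induces a disjoint union of $m=\lfloor k/(bs)\rfloor$ cliques of size $s=\lceil1/p\rceil$. Note that $m\ge k^{0.3}$ and $ms=\Theta(k/b)$.

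\item \textbf{Selectors.} For $h\in[\ell]$ and $z\in[T]$, add an independent set $S_{h,z}$ of size $w=k/T=k^{0.912}$. Join it to everything inconsistent with $\omega_h=z$, namely:
\begin{itemize}
\item the selectors $S_{h,z'}$ with $z'\ne z$;
\item the tuples of $W$ whose $h$-th coordinate is not a vertex of $K_z$ on their side;
\item the set $U_{j,1-a}$, whenever $\omega_h=z$ forces $\omega(j)=a$.
\end{itemize}
\end{itemize}

There are at most $2k+2k+\ell k=29k$ vertices. For an option $\omega$, put
\[
C_\omega=V(M_\omega)\cup\bigcup_{j}U_{j,\omega(j)}\cup\bigcup_hS_{h,\omega_h}.
\]
The only edges of $G[C_\omega]$ are those of $M_\omega$ and of the coin cliques. Every vertex outside $C_\omega$ is joined to some $S_{h,\omega_h}$.

Let $Y_{j,a}=\alpha(\Gs[U_{j,a}])$. These variables are independent and identically distributed. Counting isolated vertices shows that their mean $\bar Y$ is at least $ms(1-p)^{s-1}\ge ms/4\ge w$.

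\paragraph{Maximum independent sets follow an option.}
The joining edges are realized only with probability $p$, but they still enforce consistency exactly.

\begin{claim}\label{cl:rigid}
With probability $1-o(1)$, every graph $F$ obtained from $\Gs$ by adding key edges satisfies $\alpha(F)=\max_\omega\alpha(F[C_\omega])$.
\end{claim}

\begin{proof}
Call a set \emph{large} if it has at least $k^{0.7}$ vertices. With probability $1-o(1)$, the following hold.
\begin{enumerate}
\item[(i)] Any two large sets that are joined in $G$ have a realized edge between them.
\item[(ii)] If a nonempty set $Z$ is not large and is joined to a selector $S$, then more than $\ell|Z|$ vertices of $S$ have a realized neighbor in $Z$.
\item[(iii)] $|Y_{j,a}-\bar Y|\le k^{0.6}$ for all $j$ and $a$.
\end{enumerate}
Indeed, (i) fails with probability at most $(29k)^{2k^{0.7}}e^{-pk^{1.4}}$. For (ii), choose $S$, a set $Z$ of size $i$, and $\ell i$ vertices of $S$ containing all realized neighbors of $Z$ in $S$. This bounds the failure probability by $\ell T\sum_{i\ge1}(29k)^{(\ell+1)i}e^{-piw/2}$. Both bounds are $o(1)$ because $p\ge k^{-0.6}$. Property (iii) follows from the bounded differences inequality under vertex exposure.

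Assume (i)--(iii), and let $I$ be a maximum independent set of $F$. In any family of pairwise joined sets, $I$ has at most $3k^{0.7}$ vertices outside one member. To see this, suppose first that $I$ meets some member in a large set; then (i) applies directly. Otherwise, if $I$ had $3k^{0.7}$ vertices in the family, we could split the members into two groups that both meet $I$ in a large set, contradicting (i).

It follows that $|I\cap W|\le2k^{0.1}(k^{0.8}+3k^{0.7})=o(w)$. It also follows that there are indices $\omega_h\in[T]$ and $a_j\in\{0,1\}$ with
\[
|I|\le\sum_h|I\cap S_{h,\omega_h}|+\sum_j|I\cap U_{j,a_j}|+o(w).
\]
Each term of the first sum is at most $w$, and each term of the second is at most $\bar Y+k^{0.6}$. On the other hand, any option provides an independent set of size at least $\ell w+b(\bar Y-k^{0.6})$. So every term is within $o(w)$ of its upper bound, and all these intersections are large. By (i), $a_j=\omega(j)$ for all $j$, where $\omega=(\omega_1,\dots,\omega_\ell)$.

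Suppose that $I\not\subseteq C_\omega$. Then some $S=S_{h,\omega_h}$ is joined to a set $Z\subseteq I\setminus C_\omega$ with $\ell|Z|\ge|I\setminus C_\omega|>0$. By (i), $Z$ is not large. By (ii), $|S\setminus I|>\ell|Z|$. Thus $(I\cap C_\omega)\cup S$ is an independent set larger than $I$, a contradiction.
\end{proof}

\paragraph{A small family of options misses the best coins.}
Define the \emph{regret} of an option by
\[
\rho(\omega)=\sum_{j=1}^b\big(\max\{Y_{j,0},Y_{j,1}\}-Y_{j,\omega(j)}\big).
\]

\begin{claim}\label{cl:regret}
For every constant $\beta>0$ there is a constant $c'>0$ such that the following holds. If $\mathcal O$ is a fixed set of at most $e^{-\beta b}2^b$ options, then with probability $1-o(1)$, every $\omega\in\mathcal O$ has $\rho(\omega)\ge c'\sqrt{k\log k}$.
\end{claim}

\begin{proof}
Let $\xi=\alpha(G(s,p))$. Adding an edge never increases $\xi$, and it decreases $\xi$ when both ends are otherwise isolated. The latter event has probability $(1-p)^{2(s-2)}\ge1/16$. Bessel's inequality for the normalized edge indicators gives
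\[
\Var\,\xi\ge\binom s2\frac{p(1-p)}{256}=\Omega(s).
\]
The bounded differences inequality under vertex exposure gives $\E|\xi-\E\xi|^3=O(s^{3/2})$.

The variable $\Delta=Y_{1,0}-Y_{1,1}$ is a sum of $m$ independent differences of two copies of $\xi$. So its standard deviation $\sigma$ is $\Omega(\sqrt{k/b})$. By the Berry--Esseen theorem, the distribution function of $\Delta/\sigma$ is within $O(m^{-1/2})=o(1)$ of the standard normal one. We can therefore fix a constant $\theta=\theta(\beta)>0$ such that $\E e^{-\theta|\Delta|/\sigma}\le\beta/3$ for large $t$.

For fixed $\omega$, the regret is a sum of $b$ independent copies of $\max\{\Delta,0\}$. Since $\Delta$ is symmetric,
\[
\E e^{-\theta\rho(\omega)/\sigma}=\Big(\frac{1+\E e^{-\theta|\Delta|/\sigma}}2\Big)^b\le2^{-b}e^{\beta b/3}.
\]
By Markov's inequality and a union bound, all $\omega\in\mathcal O$ have $\rho(\omega)\ge\beta b\sigma/(3\theta)$, except with probability $e^{-\beta b/3}$. Finally, $b\sigma=\Omega(\sqrt{k\log k})$.
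\end{proof}

\paragraph{Completing the proof.}
Suppose $|Q|\le8^{-\ell}k^2/4$. Let $F$ be $\Gs$ together with all unqueried key edges, so that $\alpha(\GQ)\le\alpha(F)$. For every option $\omega$,
\[
\alpha(F[C_\omega])=\ell w+\sum_jY_{j,\omega(j)}+2R-|M_\omega\cap E(F)|,
\]
and the same formula holds with $\Gs$ in place of $F$. The count $|M_\omega\cap E(\Gs)|$ has mean $pR$, while $|M_\omega\cap E(F)|$ has mean $pR+(1-p)|M_\omega\setminus Q|$. There are $k^{O(1)}$ options and $R\le k^{0.71}$. So by Hoeffding's inequality, with probability $1-o(1)$, all these counts are within $k^{0.4}$ of their means. Bounding $\alpha(\Gs)$ from below by an option of zero regret, we get for every $\omega$
\[
\alpha(\Gs)-\alpha(F[C_\omega])\ge\rho(\omega)+\tfrac12|M_\omega\setminus Q|-2k^{0.4}.
\]

If $\omega$ is not usable, the middle term is at least $R/4\ge k^{0.7}/4$. The usable options form a set determined by $Q$. By Claim~\ref{cl:usable} and $b=\Theta(\log q)$, it has size at most $e^{-\beta b}2^b$ for an absolute constant $\beta>0$. So by Claim~\ref{cl:regret}, with probability $1-o(1)$, all usable options have regret $\Omega(\sqrt{k\log k})$.

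In both cases the right side is $\Omega(\sqrt{k\log k})$. Claim~\ref{cl:rigid} now shows that $\alpha(\Gs)-\alpha(\GQ)=\Omega(\sqrt{k\log k})$ with probability $1-o(1)$. This difference is never negative, so taking expectations proves Lemma~\ref{lem:block}.\qed

\end{document}
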